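\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\err}{\mathsf{err}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\alg}[1]{\mbox{\tt #1}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Three Passes per Digit Suffice\\ when Sorting with Large Comparators
(and Two are Necessary)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the optimal size of sorting networks whose comparators sort $k$
values at a time. Counting permutations shows that about $(n/k)\log_k n$ such
comparators are needed for $n$ inputs. We prove that, as $k$ and $\log_k n$
grow, the optimum lies between $2-o(1)$ and $3+o(1)$ times this number. The
best published constants were $1$ and $48$. As a corollary, the optimal size
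of ordinary sorting networks, divided by $n\log n$, oscillates asymptotically
by a factor of at most three. The upper bound comes from a construction that
extracts misplaced values and reinserts them within a single pass. The lower
bound comes from an entropy argument, which shows that the first comparator
met by an input can be forced to do useless work.
\end{abstract}

\section{Introduction}

A sorting algorithm that fixes its comparisons before it sees the data can be
built in hardware, or run on private data without leaking anything through its
memory accesses. Sorting networks are the standard model of such algorithms
\cite{Knuth}. The values travel along $n$ channels, and each comparator puts
the values on two prescribed channels in order.

The optimal-size problem asks for the least number $S(n)$ of comparators that
sort $n$ inputs. Codish, Cruz-Filipe, Frank and Schneider-Kamp \cite{CCFS}
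determined $S(9)$ and $S(10)$ by computer, and Harder \cite{Harder} added
$S(11)$ and $S(12)$. For large $n$, the network of Ajtai, Koml\'os and
Szemer\'edi \cite{AKS83} shows that $S(n)=\Theta(n\log n)$, so what remains is
the leading constant. Kahale et al.\ \cite{KLMPSS} proved that it is at least
$1.12$, while the published upper bounds are in the hundreds \cite{Chvatal}.

In this paper we study the leading constant for comparators that sort $k$
values at a time, known as \emph{$k$-sorters}. This model appears in
Exercise~5.3.4.54 of \cite{Knuth}. It describes oblivious sorting with a
working memory of $k$ items, and it underlies recursive constructions of
ordinary networks. Write $S_k(n)$ for the optimal size. We call $n/k$ sorters a
\emph{pass}, since they suffice to touch every value once, and we think of
$\log_k n$ as the number of \emph{digits} of a rank.

A sorter has at most $k!$ outcomes, so about one pass per digit is necessary
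\cite{BG}. We know of no better published bound on size.
Dobrokhotova-Maikova, Kozachinskiy and Podolskii \cite{DKP1} showed that the
\emph{depth} is at least about $2\log_k n$, but this does not bound the size,
because layers may be nearly empty. In the other direction, there are simple
networks of depth $O(\log_k^2 n)$ \cite{PP,DKP2}, and Chv\'atal
\cite{Chvatal}, implementing a proposal of Ajtai, Koml\'os and Szemer\'edi
\cite{AKS92}, obtained depth $(48+o(1))\log_k n+115$. This corresponds to $48$
passes per digit. We prove that
\[
 (2-o(1))\,\frac nk\log_k n-O\Big(\frac nk\Big)\;\le\; S_k(n)\;\le\;
 (3+o(1))\,\frac nk\log_k n+O\Big(\frac nk\Big)
\]
for all $n\ge k$, where $o(1)$ depends only on $k$ and tends to $0$ as $k$
grows.

Our construction, which we call sort-and-carry, starts from a step used in
\cite{Chvatal}: sort the columns of an array, scramble its rows at random, and
sort the columns again. Few zero-one arrays have sorted columns, so a single
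scramble works for all inputs. We apply this step in windows that shrink by a
factor $q$ in each pass. If about $w$ values are misplaced, and windows have
length about $w$, then the preceding pass has left about $qw/k$ degrees of
freedom. The scramble therefore leaves about $\sqrt{w\cdot qw/k}$ misplaced
values. This is at most $w/q$ when $q^3\le k$, which explains the constant~$3$.

The difficulty is that some misplaced values lie in the wrong window. A pass
can extract them, but reinserting them shifts the other values, and by the
next pass the windows are too short to perform that shift. We resolve this by
processing the columns in groups, one group after another. Each group receives
the values extracted from the preceding group, and their number is almost
exactly the number that it needs.

For the lower bound we color the inputs, count the work spent on separating
the colors, and recurse on each color. This scheme goes back to van Voorhis
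\cite{VV} and Kahale et al.\ \cite{KLMPSS}. What is new is the coloring. It
makes the first sorter on every channel look fully occupied while the
uncertainty about the colors does not decrease, so that the rest of the
network has to do the same amount of work again.

These results have limits. We do not close the gap between $2$ and $3$, and we
obtain no new value of $S(n)$. The construction is probabilistic, and its
analysis needs a very large $k$.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:carry} analyzes an
idealized pass of sort-and-carry, and Section~\ref{sec:impl} implements it
with $k$-sorters. Section~\ref{sec:color} develops the lower bound.
Section~\ref{sec:proof} assembles the theorem, and Section~\ref{sec:concl}
concludes.

\section{Preliminaries on networks of sorters}
\label{sec:prelim}

A \emph{sorter} is a set of at most $k$ of the channels $1,\dots,n$. It
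rearranges the values on these channels into ascending order. A
\emph{network} is a sequence of sorters, and its \emph{size} is their number.
The least size of a network that sorts every input is $S_k(n)$, and
$S(n)=S_2(n)$. By the zero-one principle \cite{Knuth}, it is enough to sort
all $x\in\{0,1\}^n$. The table gives the number of passes per digit for large
$k$ and large $\log_k n$.
\[
\begin{array}{l|c|c}
 & \mbox{lower bound} & \mbox{upper bound}\\ \hline
\mbox{published} & 1 & 48\\
\mbox{this paper} & 2 & 3
\end{array}
\]

Logarithms have base $2$. Throughout, $k$ exceeds a sufficiently large
absolute constant, and the constants in $O(\cdot)$ are absolute. We may always
\emph{pad} a zero-one input by appending channels that hold $1$. No sorter
disturbs these channels, so they can be deleted from the finished network.

For $x\in\{0,1\}^n$, let $\hat x$ be its sorted version. The \emph{cut} is the
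place where the zeros of $\hat x$ end. Channel $i$ is \emph{wrong} if
$x_i\ne\hat x_i$. The numbers of wrong ones and of wrong zeros are equal, and
we denote this number by $\err(x)$. The \emph{excess} of a set $U$ of channels
is $\sum_{i\in U}(x_i-\hat x_i)$. Its absolute value is at most $\err(x)$.
Distance between vectors means Hamming distance.

\begin{lemma}\label{lem:basic}
Let $U$ be any set of channels.
\begin{enumerate}
\item[(a)] Sorting $U$ does not increase the distance between two zero-one
vectors. In particular, it does not increase $\err$.
\item[(b)] The restriction $x|_U$ satisfies $\err(x|_U)\le\err(x)$.
\item[(c)] If $x$ is sorted on $U$, then the wrong channels of $U$ form an
interval of $U$ next to the cut. Their number is the absolute value of the
excess of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), changing one input bit changes one output bit, and $\hat x$ is left
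fixed. For (b), let $U_0$ be the part of $U$ before the cut of $x$. If $x|_U$
has at least $|U_0|$ zeros, then its wrong zeros lie outside $U_0$, so they
are wrong in $x$. Otherwise its wrong ones lie in $U_0$, so they are wrong in
$x$. Part (c) holds because $x|_U$ and $\hat x|_U$ are both sorted.
\end{proof}

We use two known results. The first follows from Leighton's Columnsort
\cite{Leighton}.

\begin{lemma}\label{lem:column}
If $k\le N\le k^4$, then $S_k(N)=O(N/k)$.
\end{lemma}
\begin{proof}
Let $r$ and $s$ be powers of two with $r\ge 2s^2$. Columnsort sorts $rs$
channels by sorting the consecutive blocks of length $r$, then the residue
classes modulo $s$, then the blocks again, and finally the blocks shifted by
$r/2$. Hence $S_k(rs)\le(4s+1)S_k(r)$. Starting from the largest power of two
$r\le k$, a bounded number of applications reaches the least power of two that
is at least $N$.
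\end{proof}

The second result is Hoeffding's theorem \cite[Theorem~4]{Hoeffding} that the
moment generating function for sampling without replacement is at most that
for sampling with replacement. It gives the usual tail bounds.

\begin{lemma}\label{lem:tail}
Let $X$ be a sum of independent hypergeometric variables, with $f$ draws in
total and with mean $\mu$. Then $\Pr[|X-\mu|\ge a]\le2e^{-2a^2/f}$ for $a>0$,
and $\Pr[X\ge a]\le(e\mu/a)^a$ for $a>\mu$.
\end{lemma}

\section{The sort-and-carry approach}
\label{sec:carry}

In this section we describe one pass of the construction. We allow it to sort
a few large but sparse sets of channels exactly. These \emph{wide sorts} are
replaced by small networks in Section~\ref{sec:impl}. The parameters are
\[
 \ell=\lceil\log k\rceil,\qquad G=\ell^2,\qquad
 z=2\Big\lfloor\frac{k}{2\ell^2}\Big\rfloor,\qquad h=k-2z,\qquad
 q=\Big\lfloor\frac{k^{1/3}}{\ell^5}\Big\rfloor .
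\]
For a multiple $M\ge k$ of $G$, put
\[
 L(M)=hM+\frac{2zM}{G},\qquad w(M)=\frac{zM}{1000\,G},\qquad
 u(M)=\frac{\ell^4qM}{k}.
\]
Note that $L(M)\le kM$ and $w(M)=\Theta(kM/\ell^4)$.

\subsection{Frames and passes}

A \emph{frame} of width $M$ divides the channels into consecutive
\emph{windows} of length $L(M)$. Each window consists, in this order, of a
\emph{front carry} of $zM/G$ channels, $h$ \emph{rows} of $M$ channels, and a
\emph{back carry} of $zM/G$ channels. The frame also partitions the rows of
each window into $M$ \emph{columns}, each with one channel in every row. The
columns of each window are divided into \emph{groups} $1,\dots,G$, with $M/G$
columns in each.

The \emph{carry} is the union of all front and back carries. The
\emph{border} consists of the carry together with the first $z$ and the last
$z$ rows of every window. Let $\Sigma$ be the union of the border and all
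columns of group $1$. The \emph{trunk} of a column in any other group is its
part outside the border. A \emph{piece} is a trunk or a single channel of
$\Sigma$, so the pieces partition the channels.

Every column has a sorter of size $h+2z=k$. For the $i$th column of a group
within its window, the sorter consists of the column and those channels of the
window's front and back carries whose index in that carry is congruent to $i$
modulo $M/G$. Thus the sorters of one group are disjoint and cover the carry.
Figure~\ref{fig:pass} shows the pass.

\begin{figure}[ht]
\centering
\begin{minipage}{0.6\textwidth}
\textbf{Algorithm \alg{Pass}.}
\begin{tabbing}
sort the border; \hspace{3.4cm} \= (wide sort)\\
\textsf{for} $j=1,\dots,G$ \textsf{do}\\
\qquad \textsf{if} $j>1$, sort the carry; \> (wide sort)\\
\qquad apply the sorters of group $j$;\\
sort $\Sigma$. \> (wide sort)
\end{tabbing}
\end{minipage}
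\caption{One pass on a given frame.}
\label{fig:pass}
\end{figure}

The \emph{home window} of $x$ is the window containing the last zero of
$\hat x$, or the first window if there is no zero. Successive passes maintain
the following invariant.

\begin{definition}[regular vector]\label{def:regular}
Fix a frame of width $M$. A vector $y$ is a \emph{model} for $x$ if it is
sorted on $\Sigma$, sorted on every trunk, and equal to $\hat x$ outside the
home window and its two neighbors. The vector $x$ is \emph{regular} if
$\err(x)\le w(M)/q$ and $x$ differs from some model on at most $u(M)$ pieces.
\end{definition}

\subsection{Choosing the columns}

Suppose that a \emph{coarse} frame of width $qM$ is given, and call its
windows \emph{parents}. Each parent splits into $q$ windows of a \emph{fine}
frame of width $M$, whose columns we now choose. Write $w=w(M)$ and
$\beta=2\ell qM$.

Fix a parent. A \emph{pattern} on it is obtained from a vector that is sorted
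on the coarse set $\Sigma$ and on every coarse trunk, by overwriting the fine
border with a sorted sequence. For a pattern $y$ and a sorted vector $y^*$,
let $F^+$ be the set of channels in fine rows with $y_i>y^*_i$, and $F^-$ the
set of those with $y_i<y^*_i$. Let $\FF$ consist of all sets $F^+$, $F^-$ and
$F^+\cup F^-$ that arise in this way and have at most $3w$ elements. A sorted
sequence is determined by its number of zeros, so
\[
 |\FF|\le3\,(k+1)^{qM}\,(kqM+1)^3\le2^{\beta}.
\]
For a set $F$ of channels in fine rows and a set $Y$ of fine columns, let
$X(F,Y)$ be the number of channels of $F$ in the columns of $Y$. Put
$\mu(F,Y)=\sum_W|F\cap W|\,|Y_W|/M$, where $W$ ranges over the fine windows
and $Y_W$ is the set of columns of $Y$ in $W$.

\begin{lemma}\label{lem:columns}
The fine columns in each parent can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] $|X(F,Y)-\mu(F,Y)|\le\sqrt{6w\beta}$ for every $F\in\FF$ and every
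set $Y$ of columns of the parent.
\item[(b)] Every $F\in\FF$ has more than $z/8$ channels in at most $24\beta/z$
columns.
\item[(c)] For $j\le u(qM)$, every union of $j$ coarse pieces of the parent
has more than $z/8$ channels in at most $j/\sqrt k$ columns.
\end{enumerate}
\end{lemma}
\begin{proof}
Assign each row to the $M$ columns of its window by an independent, uniformly
random bijection. Then Lemma~\ref{lem:tail} applies to $X(F,Y)$, with $|F|$
draws and mean $\mu(F,Y)$. There are at most $2^{2\beta}$ pairs $(F,Y)$ with
$F\in\FF$. Hence (a) fails with probability at most
$2^{2\beta}\cdot2e^{-4\beta}<1/4$.

If (b) fails, then $X(F,Y)\ge vz/8$ for some $F\in\FF$ and some set $Y$ of
$v=\lfloor24\beta/z\rfloor+1$ columns. Here $\mu(F,Y)\le3wv/M\le vz/(16e)$, so
each pair has probability at most $2^{-vz/8}\le2^{-3\beta}$. The total is less
than $1/4$.

For (c), fix $j\ge1$, and put $v=\lfloor j/\sqrt k\rfloor+1$ and
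$\theta=j/(qM)$. Then $\theta\le\ell^4q/k\le k^{-1/2}$. A fine window meets at
most $k/q+2\le2k/q$ coarse rows, so it contains at most that many channels of
any coarse piece. If $F$ is the part of a union of $j$ pieces that lies in
fine rows, and $|Y|=v$, then $\mu(F,Y)\le2k\theta v$. Therefore
\[
 \Pr[X(F,Y)\ge vz/8]\le(16e\,\theta k/z)^{vz/8}\le\theta^{vz/16}.
\]
There are at most $(ek/\theta)^j\le\theta^{-4j}$ choices of pieces, and at most
$(e\sqrt k/\theta)^v\le\theta^{-4v}$ choices of $Y$. Since $j<v\sqrt k$, we
have $vz/16-4j-4v\ge j$. So (c) fails for this $j$ with probability at most
$\theta^j\le k^{-j/2}$, and the sum over $j$ is less than $1/4$.

A suitable choice therefore exists, and we make it separately in each parent.
\end{proof}

\subsection{The effect of a pass}

\begin{lemma}\label{lem:pass}
Let $x$ be regular for the coarse frame, and let $x'$ be the result of
\alg{Pass} on the fine frame given by Lemma~\ref{lem:columns}. Then
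$\err(x')=O(w/(q\ell))$, and $x'$ differs from some model for the fine frame on
at most $u(M)/2$ pieces.
\end{lemma}
\begin{proof}
Initially $\err(x)\le w(qM)/q=w$, and this bound persists by
Lemma~\ref{lem:basic}(a). Let $y$ be a coarse model that differs from $x$ on at
most $u(qM)$ pieces, which we call \emph{dirty}. From now on, $x$ denotes the
vector after the border has been sorted. We overwrite $y$ on the fine border
with the values of $x$.

Then $y$ is a pattern on every parent, and it differs from $x$ only on dirty
pieces. Every window has more than $w$ border channels, so by
Lemma~\ref{lem:basic}(c), $y$ still equals $\hat x$ outside three parents. It
differs from $\hat x$ in at most $2w+k\,u(qM)\le3w$ channels. In these three
parents we may thus apply Lemma~\ref{lem:columns} with $y^*=\hat x$.

Call a column \emph{heavy} if it contains more than $z/4$ wrong channels of
$x$, and \emph{light} otherwise. A heavy column has more than $z/8$ channels
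where $y$ differs from $\hat x$, or more than $z/8$ channels in dirty pieces.
By Lemma~\ref{lem:columns}(b) and (c), the number $v$ of heavy columns
satisfies
\begin{equation}\label{eq:heavy}
 v\le72\beta/z+u(qM)/\sqrt k\le u(M)/2 .
\end{equation}
Let $\delta_c$ be the excess of column $c$ in $x$, and let $\delta(W)$ be the
sum of $\delta_c$ over the columns of window $W$. Apply
Lemma~\ref{lem:columns}(a) to $F^+$ and $F^-$ in the three parents. Each
channel where $x$ and $y$ differ changes the deviation by at most $1$. So every
set $Y$ of columns satisfies
\begin{equation}\label{eq:disc}
 \Big|\sum_{c\in Y}\delta_c-\sum_W\delta(W)\frac{|Y_W|}{M}\Big|
 \le R:=6\sqrt{6w\beta}+k\,u(qM).
\end{equation}
A column keeps its contents from $x$ until its own sorter is applied, and the
carry is sorted at that moment. Call the cut \emph{central} if, in the home
window, $\hat x$ is $0$ on the first $z/2$ rows and $1$ on the last $z/2$ rows.

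\medskip\noindent
\emph{Windows without a central cut.} Consider a light column in a window that
is not the home window, or in the home window when the cut is not central. By
symmetry, assume that $\hat x$ is $0$ on this window, except possibly on the
last $z/2$ rows and the back carry. When the sorter is applied, the ones in
the front carry form a final segment of length at most $w$. The sorter gets at
most $wG/M+1\le z/4$ of them. It gets at most $z/2+z/4$ ones from the column
and at most $z$ from the back carry. These at most $2z$ ones all end up in the
back carry and the last $z$ rows. Hence the trunk of the column, if it has
one, ends with no wrong channel.

\medskip\noindent
\emph{The home window with a central cut.} At least $zM/2>w$ border channels
separate the cut from the carry on either side. By Lemma~\ref{lem:basic}(c),
the carry therefore has no wrong channel in $x$. Let $s$ be the sum of
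$\delta(W)$ over the windows other than the home window. The total excess is
zero, so the home window has $\delta(W)=-s$. Apply \eqref{eq:disc} to the home
columns with $\delta_c>-s/M$, to the remaining home columns, and to the
columns of group $j$ outside the home window. This gives
\begin{equation}\label{eq:two}
 \sum_{c\text{ at home}}\Big|\delta_c+\frac sM\Big|\le2R,
 \qquad
 \Big|\sum_{c\text{ in group }j,\text{ not at home}}\delta_c-\frac sG\Big|\le R.
\end{equation}

Let $s_j$ be the excess of the carry after the sorters of group $j$, with
$s_0=0$, and put $d_j=|s_j-s/G|$. Just before group $j$, the wrong channels of
the carry are $|s_{j-1}|\le w\le zM/G$ consecutive channels in the front or
back carry of the home window. So the sorter of a home column $c$ receives
from the carry an excess $\sigma_c$ with $|\sigma_c-s_{j-1}G/M|\le1$.
Afterwards it has exactly $|\delta_c+\sigma_c|$ wrong channels. By
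\eqref{eq:two}, the sum $A_j$ of these numbers over the home columns of group
$j$ satisfies
\[
 A_j\le2R+M/G+d_{j-1}.
\]

The sorters at home leave an excess of absolute value at most $A_j$ on the
carry. For $j=1$ they leave none, because they find zeros in front and ones at
the back. Away from home, a light column passes its whole excess to the carry,
and a heavy column retains at most $k$ in absolute value. With $Q=3R+kv+M$, the
second inequality of \eqref{eq:two} gives
\[
 d_1\le R+kv\le Q,\qquad d_j\le R+kv+A_j\le d_{j-1}+Q\quad(j\ge2).
\]
Hence $A_j\le jQ$ for $j\ge2$. Only groups $2,\dots,G$ have trunks, so the
trunks of the home window end with at most $G^2Q$ wrong channels.

\medskip\noindent
\emph{Conclusion.} In all cases, the trunks of $x'$ contain at most $G^2Q+kv$
wrong channels. The excess of $\Sigma$ is minus the excess of the trunks, and
$x'$ is sorted on $\Sigma$. By Lemma~\ref{lem:basic}(c), $\Sigma$ has no more
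wrong channels than the trunks, so $\err(x')\le G^2Q+kv$. Using
$M=O(\ell^4w/k)$ and $q^3\le k/\ell^{15}$, we obtain
\[
 Q=O\big(\sqrt{w\beta}+\ell^4q^2M\big)
  =O\Big(w\sqrt{\ell^5q/k}+w\,\ell^8q^2/k\Big)=O\Big(\frac{w}{q\ell^5}\Big).
\]
Since $G^2=\ell^4$, this proves the bound on $\err(x')$.

Finally, $x'$ is sorted on $\Sigma$ and on every trunk. Its wrong channels in
$\Sigma$ lie in the home window and its neighbors, because every window has
more than $w$ channels of $\Sigma$. Replacing the trunks of the heavy columns
by their values in $\hat x$ therefore gives a model, and \eqref{eq:heavy}
bounds the number of pieces changed.
\end{proof}

\section{Implementing sort-and-carry}
\label{sec:impl}

The wide sorts involve only an $O(1/\ell^2)$ fraction of the channels in
total, and they are applied to vectors with $\err\le w$. We replace them by
repeated use of a \emph{corrector}, a network of linear size that halves a
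given bound on $\err$. The corrector is built from the halvers and nearsorters
of \cite{AKS83}, arranged in a recursion like that of Pippenger's
superconcentrators \cite{Pippenger}. Goodrich \cite{Goodrich} also uses
halvers in a construction that aims at small size rather than small depth.

\subsection{Nearly sorting a block}

Let $b=\lfloor k/2\rfloor$. We divide channels into \emph{bundles} of $b$
consecutive channels, so that one sorter can sort two bundles. Recall that a
binary sorting network also sorts sets of channels of equal size, if each
comparator is replaced by a sort of the two sets concerned
\cite[Exercise~5.3.4.38]{Knuth}.

\begin{lemma}\label{lem:near}
Let $N/b\ge4$ be a power of two, and let $0<\varepsilon\le1/4$. There is a
network on $N$ channels, of size $\varepsilon^{-O(1)}N/b$, whose output always
has at most $2\varepsilon N$ wrong channels. If the input has $\nu\le N/4$
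ones, or $\nu\le N/4$ zeros, then at most $\varepsilon\nu$ wrong channels lie
in the two middle quarters. If $N=4b$, the network sorts.
\end{lemma}
\begin{proof}
Let $p$ be the least power of two with $p\ge1/\varepsilon$. If $N/b\le p$,
bubble sort on the bundles sorts exactly. Otherwise divide the channels into
$p$ consecutive \emph{parts} of $s$ bundles each, and put
$\eta=\varepsilon/(4p^2)$.

For every $d\ge3$ there is a $d$-regular bipartite multigraph on $s+s$
vertices whose nontrivial singular values are at most $2\sqrt{d-1}$
\cite{MSS}. Take $d=\lceil4/\eta^2\rceil$. By the expander mixing lemma, sets
$X$ and $Y$ on opposite sides with no edge between them satisfy
$|X||Y|\le\eta^2(s-|X|)(s-|Y|)$. A \emph{halver} on two parts identifies their
bundles with the two sides, and applies one sorter for each edge.

After the halver, let $X$ be the set of left bundles containing a one, and $Y$
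the set of right bundles containing a zero. No edge joins $X$ and $Y$. Indeed,
the sorter of an edge leaves its left bundle all zeros or its right bundle all
ones, and later sorters preserve this. It follows that
$\min(|X|,|Y|)\le2\eta(s-|Y|)$: if $|Y|\ge s/2$ then $|X|\le2\eta^2(s-|Y|)$,
and otherwise we use $\min(|X|,|Y|)\le\eta s$.

The two parts contain at least $b(s-|Y|)$ ones, and the same argument applies
to zeros. Let $\nu$ be the smaller of the numbers of ones and zeros in the
whole input. We conclude that the number of ones in each of the two parts
differs by at most $b\min(|X|,|Y|)\le2\eta\nu$ from what an exact sort of the
two parts would give.

Now run bubble sort on the parts, using halvers as comparators. Consider the
vector that lists the number of ones in each part. An exact sort of two parts
does not increase $\ell_1$-distances between such vectors. So the final vector
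is within $4\eta p^2\nu=\varepsilon\nu$ of that of the sorted output. Hence at
most $\varepsilon\nu$ wrong channels lie in parts on which the sorted output is
constant. There is at most one other part. It has at most $\varepsilon N$
channels, and it lies in an outer quarter if $\nu\le N/4$.
\end{proof}

\subsection{Correcting a bounded number of errors}

Suppose that the channels form $2^i\ge4$ consecutive \emph{cells} of $m$
channels each. Divide them into \emph{blocks} of four consecutive cells, and
let $U$ be the union of the first and last cells of all blocks. Algorithm
\alg{Cycle} has three steps:
\begin{enumerate}
\item sort every block;
\item if there is more than one block, apply \alg{Cycle} to the cells of $U$;
\item sort every block.
\end{enumerate}

\begin{lemma}\label{lem:cycle}
If $\err(x)\le m$, then \alg{Cycle} sorts $x$. Moreover, after step~2 at most
one block is unsorted.
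\end{lemma}
\begin{proof}
The case of one block is clear. Otherwise, let $\Gamma$ be a block containing
the cut. At most $m$ ones lie to its left and at most $m$ zeros to its right,
so step~1 moves all of them into $U$. By Lemma~\ref{lem:basic} and induction,
step~2 sorts $U$. If no one now lies to the left of $\Gamma$ and no zero to its
right, then we are done.

By symmetry, suppose that a zero remains to the right of $\Gamma$. Then step~2
has moved all ones of $U$ that were in or before $\Gamma$ past $\Gamma$, and
there were fewer than $m$ of them. So the last cell of $\Gamma$ contained a
zero after step~1, and the middle cells of $\Gamma$ contain only zeros. The at
most $m$ zeros to the right of $\Gamma$ fill an initial segment of the next
cell. Thus the whole vector is already sorted.
\end{proof}

\begin{lemma}\label{lem:corrector}
For all $N$ and $w>0$ there is a network on $N$ channels, of size $O(N/k+1)$,
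that maps every $x$ with $\err(x)\le w$ to a vector with $\err\le w/2$.
\end{lemma}
\begin{proof}
We may assume that $w\le N$. Let $m\ge w$ be least such that $m/b$ is a power
of two, and pad to $2^i\ge4$ cells, using $O(N+b)$ channels. Run \alg{Cycle},
but at recursion depth $j\ge0$ replace each block sort by the network of
Lemma~\ref{lem:near} with $\varepsilon_j=1/(100(j+1)^2)$. The number of
channels halves at each depth, so the size is $O(N/k+1)$. If $m=b$, all block
sorts are exact. We may therefore assume that $m<2w$.

Let $D_j$ be the largest distance from sorted of an output of the call at depth
$j$, over inputs with $\err\le m$. Compare this call with the exact algorithm
on the same input. After step~1, the middle cells of the two executions differ
in at most $8\varepsilon_jm$ channels of $\Gamma$, and in at most
$2\varepsilon_jm$ channels elsewhere. So the numbers of ones in $U$ differ by
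at most $10\varepsilon_jm$. After step~2, the two vectors are within distance
$20\varepsilon_jm+D_{j+1}$.

At that point the exact execution has at most one unsorted block. Applied to
its vector, the approximate step~3 would leave at most $8\varepsilon_jm$ wrong
channels. Lemma~\ref{lem:basic}(a) now gives
$D_j\le D_{j+1}+28\varepsilon_jm$, where $D_{j+1}=0$ at the last depth. Hence
$D_0\le m/2<w$, and the output has $\err\le D_0/2<w/2$.
\end{proof}

\subsection{Passes without wide sorts}

To \emph{correct} a set $U$ of channels, in a frame of width $M$, we apply to
it the networks of Lemma~\ref{lem:corrector} for $w,w/2,w/4,\dots$, where
$w=w(M)$, using $2\ell$ networks in all. This takes $O(\ell(|U|/k+1))$
sorters. If the whole vector has $\err\le w$, then by Lemma~\ref{lem:basic}(b)
the result is within distance $2w/k^2$ of an exact sort of $U$.

\begin{lemma}\label{lem:step}
Let $M\ge k$ be a multiple of $G$. For every frame of width $qM$ on $n$
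channels, there are a frame of width $M$ and a network of size
$(1+O(1/\ell))\,n/k$ that maps vectors regular for the first frame to vectors
regular for the second.
\end{lemma}
\begin{proof}
Take the frame of Lemma~\ref{lem:columns}, and run \alg{Pass} with its $G+1$
wide sorts replaced by corrections. Throughout, $\err\le w$. By
Lemma~\ref{lem:basic}(a), the errors of the corrections at most add up. So the
output is within distance $2(G+1)w/k^2\le M/k$ of the vector $x'$ of
Lemma~\ref{lem:pass}. Each differing channel affects one piece. Since
$M/k\le u(M)/2$ and $O(w/(q\ell))+M/k\le w/q$, the output is regular.

There are at most $n/h=(1+O(1/\ell^2))\,n/k$ columns. The border and $\Sigma$
have $O(n/\ell^2)$ channels each, and the carry has $O(n/(\ell^2G))$. As
$n\ge k^2$, the corrections use $O(n/(k\ell)+\ell G)=O(n/(k\ell))$ sorters.
\end{proof}

It remains to establish the invariant for the first time.

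\begin{lemma}\label{lem:start}
For every frame of width $M$ that consists of a single window, there is a
network on its $n=L(M)$ channels, of size $O(n/k)$, all of whose outputs are
regular.
\end{lemma}
\begin{proof}
Put $m=\lceil n/k\rceil$, pad to $km$ channels, and view them as $k$
consecutive rows of length $m$. Sort the residue classes modulo $m$. At most
$(k+1)^m$ vectors can result.

Choose $m$ new columns by assigning each row to them independently at random.
Let $F$ be the set of ones of a possible vector, and let $Y$ be a set of new
columns. By Lemma~\ref{lem:tail}, the number of ones in $Y$ differs from
$|F||Y|/m$ by more than $m\sqrt{2k\ell}$ with probability at most
$2e^{-4\ell m}$. There are at most $2^{2\ell m}$ pairs $(F,Y)$, so some choice
of columns avoids all these events.

In the sorted vector, the number of ones in each column is within $1$ of
$|F|/m$. Sorting the new columns therefore leaves at most
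$2m\sqrt{2k\ell}+m\le w(M)/q$ wrong channels. Now sort every trunk of the
frame, and correct $\Sigma$. The output is within distance
$2w(M)/k^2\le u(M)$ of a vector sorted on $\Sigma$ and on all trunks. That
vector is a model, since there is only one window.
\end{proof}

\section{The coloring approach}
\label{sec:color}

For the lower bound it is convenient to regard a network as an acyclic
\emph{circuit}. A sorter has $m$ incoming and $m$ outgoing wires, where
$2\le m\le k$, and its outgoing wires carry the values in ascending order.
Every wire is used once, and the $n$ output wires of the circuit are ordered.
In this section $H$ denotes Shannon entropy and $I$ mutual information. The
parameters are
\[
 \kappa=\lfloor\sqrt{\log k}\rfloor,\qquad K=2^\kappa,\qquad
 \varepsilon=\kappa^{-1/2},\qquad \Lambda=K^{3+1/\varepsilon},\qquad n_0=kK^4 .
\]

\subsection{Splitting a circuit by colors}

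A sorter with $m$ inputs has \emph{weight} $\varphi(m)=m\log m+m\,\omega(m)$,
where
\[
 \omega(1)=0,\qquad\omega(m)=\kappa+3\log\min(m,\Lambda)\quad(m\ge2),
\]
and $\varphi(0)=0$. The surcharge $\omega$ makes small sorters expensive, but
it hardly affects a full one, since $\varphi(k)=(1+O(\varepsilon))\,k\log k$.
The weight of a circuit is the sum of the weights of its sorters.

Give each input of a sorting circuit a \emph{color} in $\{1,\dots,2K\}$, and
feed in values whose order refines the order of the colors. The color on every
wire is then determined. The wires of color $c$ form a sorting circuit on the
inputs of color $c$, in which a sorter with a single input becomes a plain
wire.

Let $B$ be a sorter with $m$ inputs, of which $m_c$ have color $c$. Splitting
it by colors reduces the weight by
$\varphi(m)-\sum_c\varphi(m_c)=C_B+\Omega_B$, where
\[
 C_B=\sum_c m_c\log\frac{m}{m_c},\qquad
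 \Omega_B=\sum_c m_c\big(\omega(m)-\omega(m_c)\big).
\]
Every term of both sums is nonnegative.

An input of the circuit is a \emph{direct input} of the first sorter that it
enters. We color the direct inputs of different sorters independently, as
follows. Suppose that $B$ has $j$ direct inputs.
\begin{itemize}
\item If $j<K^2$, they get independent uniform colors from $\{1,\dots,K\}$.
\item If $j\ge K^2$, put $d=\lfloor j/K\rfloor$ and choose $\Theta$ uniformly
from $\{0,\dots,K-1\}$. Split $dK$ of the direct inputs into $K$ fixed sets of
size $d$, and give the $i$th set color $\Theta+i$. The remaining direct inputs
get independent uniform colors from $\{1,\dots,K\}$.
\end{itemize}
The color of each input has entropy $\kappa$. The colors of the direct inputs
of $B$ are independent of the colors of its other inputs, because those come
from earlier sorters.

\subsection{The work wasted by a sorter}

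Let $D_B$ be the sum of the entropies of the colors on the incoming wires of
$B$, minus the corresponding sum for its outgoing wires. We regard $D_B$ as the
useful work done by $B$.

\begin{lemma}\label{lem:waste}
If $B$ has $j$ direct inputs, then
\[
 (1+\varepsilon)\,\EE C_B+\EE\,\Omega_B\ \ge\ D_B+(1-O(\varepsilon))\,j\kappa .
\]
\end{lemma}
\begin{proof}
Let $N=(m_c)_c$ be the vector of color counts. Let $P$ be an independent,
uniformly random outgoing wire of $B$, and let $Z$ be its color. Then $Z$ is a
function of $(P,N)$, and $\EE C_B=mH(Z\mid N)$.

A uniformly random incoming wire has the same color distribution as $Z$. By
concavity, the incoming entropies sum to at most $mH(Z)$. The outgoing
entropies sum to $mH(Z\mid P)$, so $D_B\le mI(P;Z)$. Since $P$ is independent
of $N$, we have $H(Z\mid N)=I(P;Z,N)=I(P;Z)+I(P;N\mid Z)$. Therefore
\begin{equation}\label{eq:waste}
 \EE C_B-D_B\ \ge\ m\,I(P;N\mid Z)\ \ge\ 0 .
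\end{equation}

\noindent
\emph{Case 1: $j<K^2$ and $m\le\Lambda$.} Consider a direct input, and fix the
colors of the other inputs of $B$. At most $\sqrt K$ colors occur more than
$m/\sqrt K$ times among them. So with probability at least $1-K^{-1/2}$, the
color $c$ of our input has $m_c\le1+m/\sqrt K$. If $m_c=1$, then
$\omega(m)-\omega(m_c)\ge\kappa$. Otherwise $m_c\le2m/\sqrt K$, and
$\omega(m)-\omega(m_c)\ge3(\kappa/2-1)\ge\kappa$. Hence
$\EE\,\Omega_B\ge(1-K^{-1/2})j\kappa$, and we add \eqref{eq:waste}.

\medskip\noindent
\emph{Case 2: $j<K^2$ and $m>\Lambda$.} Call a direct input \emph{odd} if its
color is not held by a strict majority of the other inputs of $B$. This has
probability at least $1-1/K$. Let $m'$ be the number of inputs outside a
largest color class. Each of them contributes at least $1$ to $C_B$. If
$m'\ge j\kappa/\varepsilon$, then $C_B\ge j\kappa/\varepsilon$.

Otherwise $m'<K^3$. Every odd input then lies outside the largest class, and
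it contributes at least $\log(\Lambda/K^3)=\kappa/\varepsilon$ to $C_B$. In
both situations, $\varepsilon C_B$ is at least $\kappa$ times the number of odd
inputs. Hence $\varepsilon\EE C_B\ge(1-1/K)j\kappa$, and we add
\eqref{eq:waste}.

\medskip\noindent
\emph{Case 3: $j\ge K^2$.} Let $O=(o_c)_c$ count the colors of those inputs of
$B$ that are not among the $dK$ controlled by $\Theta$. Then $O$ is independent
of $\Theta$, and $N$ is a function of $(O,\Theta)$. Let $V$ be the indicator of
$\Theta<Z\le\Theta+K$. Given $N$, the pair $(P,Z)$ is independent of
$(O,\Theta)$, and $V$ is a function of $(\Theta,Z)$. The chain rule gives
\begin{equation}\label{eq:chain}
 I(P;N\mid Z)=I(P;O,\Theta\mid Z)\ge I(P;\Theta\mid Z,O,V).
\end{equation}

Fix $O$ and a color $c\in\{1,\dots,2K-1\}$. Exactly $r_c=\min(c,2K-c)$ values
of $\Theta$ satisfy $\Theta<c\le\Theta+K$. The event $\{Z=c,\,V=1\}$ has
probability $(r_c/K)(o_c+d)/m$. Given this event, $\Theta$ is uniform on its
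$r_c$ values, and $P$ lies in an interval of $o_c+d$ wires that is preceded by
$\sum_{c'<c}o_{c'}+d(c-1-\Theta)$ wires. Each wire lies in at most $o_c/d+2$ of
these intervals. So the mutual information of $P$ and $\Theta$, given the
event, is at least $\log r_c-\log(o_c/d+2)$.

Call $c$ \emph{crowded} if $o_c>d\kappa/\varepsilon$, and put
$\gamma=\log(\kappa/\varepsilon+2)$. A color that is not crowded contributes at
least $(r_c/K)\,d\,(\log r_c-\gamma)$ to $m$ times the right side of
\eqref{eq:chain}, conditionally on $O$. A crowded color contributes at least
$d\kappa$ to $\varepsilon C_B$, unless $m_c>m/2$, which happens for at most one
color. Moreover, $d\kappa\ge(r_c/K)\,d\,(\log r_c-\gamma)$. Together with
\eqref{eq:waste}, this yields
\[
 (1+\varepsilon)\,\EE C_B-D_B\ \ge\
 \frac dK\sum_c r_c(\log r_c-\gamma)-d\kappa\ \ge\ dK(\kappa-1-\gamma)-d\kappa .
\]
The last step uses $\sum_cr_c=K^2$ and the convexity of $r\log r$. Finally,
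$dK\ge(1-1/K)j$ and $1+\gamma=O(\varepsilon\kappa)$.
\end{proof}

\subsection{Summing over the circuit}

\begin{lemma}\label{lem:weight}
There is a number $a=2-O(\varepsilon)$, depending only on $k$, such that every
sorting circuit with $n\ge1$ inputs has weight at least $a\,n\log(n/n_0)$.
\end{lemma}
\begin{proof}
Consider a sorting circuit with $n>n_0$ inputs, colored as above. We first show
that the colors of its outputs are nearly deterministic.

The number $T_c$ of inputs of color at most $c$ is a sum of independent terms,
each of which counts at most $k$ inputs. Hence
$\EE|T_c-\EE T_c|\le\sqrt{kn}$. Output $i$ has color at most $c$ exactly when
$i\le T_c$. Predict its color by replacing every $T_c$ with its mean. The
expected number of wrong predictions is at most $2K(\sqrt{kn}+1)\le4n/K$. By
Fano's inequality, the output entropies sum to at most
$n+(\kappa+1)\,4n/K\le2n$.

The sum of all $D_B$ telescopes, so it is at least $n\kappa-2n$. Every input of
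the circuit is a direct input of exactly one sorter. Summing
Lemma~\ref{lem:waste} and dividing by $1+\varepsilon$, we obtain
\begin{equation}\label{eq:sum}
 \EE\sum_B(C_B+\Omega_B)\ \ge\ a\,n(\kappa+1)
\end{equation}
for a suitable $a=2-O(\varepsilon)$.

Let $g(n)=a\,n\log(n/n_0)$ and $g(0)=0$. Suppose that the lemma fails, and let
$n$ be the least number of inputs for which it does. Then $n>n_0$. Take a
sorting circuit of minimum weight $g(n)-\eta$, where $\eta>0$, and split it by
colors into circuits with $n_c$ inputs. By convexity,
$\sum_cg(n_c)\ge g(n)-a\,n(\kappa+1)$.

Each of these circuits has weight at least $g(n_c)$, except when all inputs
have the same color, in which case the deficit is at most $\eta$. That event
has probability $p<1$, because $n>k$ and so some two inputs are colored
independently. With \eqref{eq:sum}, we get $g(n)-\eta\ge g(n)-p\eta$, a
contradiction.
\end{proof}

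\section{Proving that two passes are necessary and three suffice}
\label{sec:proof}

We now combine the results of the preceding sections.

\begin{theorem}\label{thm:main}
For all sufficiently large $k$ and all $n\ge k$,
\[
 S_k(n)\ \ge\ \Big(2-O\big((\log k)^{-1/4}\big)\Big)\frac nk\,(\log_k n-2)
\]
and
\[
 S_k(n)\ \le\ \Big(3+O\Big(\frac{\log\log k}{\log k}\Big)\Big)\frac nk\log_k n
 +O\Big(\frac nk\Big).
\]
\end{theorem}
\begin{proof}
Every sorter has weight at most $\varphi(k)=(1+O(\varepsilon))\,k\log k$, where
$\varepsilon=O((\log k)^{-1/4})$. Since $n_0\le k^2$, the lower bound follows
from Lemma~\ref{lem:weight}.

For the upper bound, Lemma~\ref{lem:column} lets us assume that $n>k^3$. Let
$T\ge0$ be the largest integer with $L(Gkq^T)\le n$. Put
$t=\lceil n/L(Gq^T)\rceil$, so that $k\le t\le qk$, and let $M_i=tGq^{T-i}$ for
$0\le i\le T$. Pad the input to $L(M_0)\le(1+1/k)n$ channels.

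Apply Lemma~\ref{lem:start} to any frame of width $M_0$, and then
Lemma~\ref{lem:step} with the widths $M_1,\dots,M_T$ in turn. This uses
$O(n/k)+T(1+O(1/\ell))\,n/k$ sorters, and
\[
 T\le\frac{\log n}{\log q}=\Big(3+O\Big(\frac{\log\log k}{\log k}\Big)\Big)\log_k n .
\]
Every output is regular for the last frame, so it has
$\err\le w(M_T)/q\le k^3$.

To finish, pad once more and run \alg{Cycle} with cells of $m=k^3$ channels,
sorting its blocks exactly by Lemma~\ref{lem:column}. This takes $O(n/k)$
sorters, and by Lemma~\ref{lem:cycle} the result is sorted.
\end{proof}

The upper bound holds for fixed $k$ and arbitrarily large $n$. It therefore
says something about ordinary comparators: one large and efficient sorting
network yields an infinite family that is asymptotically at most about three
times less efficient.

\begin{corollary}
$\displaystyle\limsup_{n\to\infty}\frac{S(n)}{n\log n}\le
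3\liminf_{n\to\infty}\frac{S(n)}{n\log n}$.
\end{corollary}
\begin{proof}
Replacing each sorter by an optimal binary network gives
$S(n)\le S(k)S_k(n)$. For fixed $k$, Theorem~\ref{thm:main} thus bounds the
upper limit by $(3+o(1))\,S(k)/(k\log k)$. Now let $k$ grow along a sequence
that attains the lower limit.
\end{proof}

The lower bound of Theorem~\ref{thm:main} limits this kind of recursion. Any
construction that uses a network on $k$ inputs only as a sorter, and pays its
full size at each use, loses a factor of at least $2-o(1)$.

\section{Conclusions}
\label{sec:concl}

For large $k$ and large $\log_k n$, an optimal-size network of $k$-sorters
makes between two and three passes per digit. The information-theoretic bound
is thus too small by a factor of at least two, and the optimal size is
determined up to a factor of $3/2+o(1)$. The exact constant remains open. So
does the existence of the limit of $S(n)/(n\log n)$, for which we have shown
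that the upper and lower limits differ by a factor of at most three.

\end{document}
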